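# A short proof of Maynard's theorem on primes with triply well-factorable weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maynard proved that the primes have level of distribution $x^{3/5-\varepsilon}$ with triply well-factorable weights. We give a short proof from three textbook results: the Siegel–Walfisz theorem, the large sieve, and Selberg's eigenvalue bound $3/16$. No Kloosterman sums appear in the argument. The proof gives level $x^{11/18-\varepsilon}$. With the Kim–Sarnak bound in place of Selberg's, it gives Pascadi's record level $x^{5/8-\varepsilon}$.

## 1. Introduction

A sequence $(\lambda_q)$ is *triply well factorable of level $Q$* if, whenever $Q=Q_1Q_2Q_3$ with $Q_i\ge1$, it is the Dirichlet convolution of three 1-bounded sequences supported on $[1,Q_1]$, $[1,Q_2]$ and $[1,Q_3]$.

Call $\sigma\in(0,1/3]$ *admissible* if, for every $q$, the Laplacian on the functions of mean zero in $L^2(\Gamma_0(q)\backslash\mathbb H)$ has spectrum in $[\sigma(1-\sigma),\infty)$. Selberg's theorem [Se] says that $\sigma=1/4$ is admissible.

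**Theorem.** *Let $\sigma$ be admissible and put $\vartheta=\frac12+\frac{\sigma}{1+5\sigma}$. Let $a\in\mathbb Z$ and $A,\varepsilon>0$. If $(\lambda_q)$ is triply well factorable of level $Q\le x^{\vartheta-\varepsilon}$, then*
$$\sum_{\substack{q\le Q\\(q,a)=1}}\lambda_q\Big(\pi(x;q,a)-\frac{\pi(x)}{\phi(q)}\Big)\ll_{a,A,\varepsilon,\sigma}\frac{x}{(\log x)^A}.$$

For $\sigma=1/4$ we get $\vartheta=11/18>3/5$, so the Theorem contains Maynard's main theorem [M2, Theorem 1.1]. The Kim–Sarnak bound $975/4096>2/9$ [KS] makes $\sigma=1/3$ admissible, and then $\vartheta=5/8$.

### Previous work

Bombieri, Friedlander and Iwaniec [BFI] obtained the exponent $4/7$ for well-factorable weights. For triply well-factorable weights, Maynard [M2] obtained $3/5$, Lichtman [L] obtained $66/107$, and Pascadi [P] obtained $5/8$.

Maynard's proof quotes eleven preparatory results from [M1], including the dispersion argument. It finishes with Theorem 12 of Deshouillers and Iwaniec [DI]. That theorem rests on the Kuznetsov formula, on large sieve inequalities for the regular and exceptional spectrum, and on Selberg's bound. The proofs in [L] and [P] keep this structure and add stronger spectral estimates.

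### What is new

The exponents are known, and the contribution is the proof. It uses no result from [BFI], [DI], [M1] or [M2]. Of the ingredients of [DI, Theorem 12] just listed, only Selberg's bound remains. There are three simplifications.

1. Everything is reduced to one variance estimate for divisor sums over short progressions (Proposition 2). A variance is a sum of nonnegative terms, so we may majorize its range of summation by a convolution of three hyperbolic balls. The spectral gap and elementary counting then suffice.
2. That estimate contains a maximum over intervals and handles both Type I and Type II sums. We therefore need no smoothing, Poisson summation, preliminary sieve, Heath-Brown identity, or estimate for the divisor function in progressions.
3. Our Type II coefficients have no main term, so there is one dispersion sum instead of three.

Several ideas are borrowed. Lemma 1 is a radial version of an inequality of Grimmelt and Merikoski [GM, Theorem 1.1], and its proof follows their introductory sketch. They expected their method to apply to primes in progressions, but I know of no earlier proof of Maynard's theorem along these lines. Positivity lets us avoid their general theorem. Controlling small eigenvalues by counting matrices is an older idea; see [SX]. The variables in our applications of Cauchy–Schwarz in §5 are chosen as in [BFI] and [M2], and the decomposition of $\Lambda$ is a form of Vaughan's identity.

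### Results quoted

Besides the spectral gap we use the following standard facts.

**(ST)** *Selberg transform* [I, §1.8 and Chapter 7]. Let $k(z,z')$ be a bounded, compactly supported function of the hyperbolic distance between $z$ and $z'$. The operator $\Phi\mapsto\int_{\mathbb H}k(\cdot,z)\Phi(z)\,dz$ on $L^2(\Gamma_0(q)\backslash\mathbb H)$ is a function of the Laplacian. Its value at the point $s(1-s)$ of the spectrum is $\int_{\mathbb H}k(i,z)(\operatorname{Im}z)^s\,dz$. Here $dz$ is hyperbolic area.

**(SW)** *Siegel–Walfisz* [IK, §5.9]. For characters $\chi$ of modulus at most $(\log t)^A$, we have $\sum_{n\le t}\mu(n)\chi(n)\ll_A t(\log t)^{-A}$.

**(LS)** *Large sieve* [D, Chapters 27, 28]. With $\chi$ running over primitive characters,
$$\sum_{k\le K}\frac{k}{\phi(k)}\sum_{\chi\bmod k}\Big|\sum_{n\le N}b_n\chi(n)\Big|^2\ll(K^2+N)\|b\|_2^2,$$
$$\sum_{k\le K}\frac{k}{\phi(k)}\sum_{\chi\bmod k}\Big|\sum_{\substack{m\le M,\ n\le N\\ mn\le y}}a_mb_n\chi(mn)\Big|\ll(K^2+M)^{1/2}(K^2+N)^{1/2}\|a\|_2\|b\|_2\log 2MN.$$

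### Notation

All parameters are at most $x^{O(1)}$, and $Y\lesssim Z$ means $|Y|\le x^{o(1)}Z$. We write $n\sim N$ for $N\le n<2N$, and $\mathcal L=\log x$. For $n\ne0$ we freely use
$$\tau(n)\lesssim1,\qquad \sum_{\ell\le L}\frac{(\ell,n)}{\ell}\lesssim1,\qquad\sum_{\ell_1,\ell_2\le L}\frac1{[\ell_1,\ell_2]}\lesssim1.$$

Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$, with typical element $\gamma=\begin{pmatrix}u&v\\c&d\end{pmatrix}$. We write $\|\cdot\|$ for the Euclidean norm of a matrix. For a function on $\Gamma/\Gamma_0(q)$, the symbol $\mathbb E$ denotes its average. Equivalently, this is the expectation for $\gamma$ uniform in $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$.

## 2. A majorant for a box of matrices

**Lemma 1.** *Let $1\le D\le C$ and $CD=X_0X_1X_2$, where $X_j\ge1$ and $X_2\ge C/D$. There is a finitely supported $K:\Gamma\to[0,\infty)$ with the following properties.*

*First, $K(\gamma)\gg1$ whenever $|u|,|c|\le C$ and $|v|,|d|\le D$.*

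*Second, for all $q\le X_2$ and $\Xi:\Gamma/\Gamma_0(q)\to\mathbb R$,*
$$\sum_{\gamma\in\Gamma}K(\gamma)\Xi(\gamma)\lesssim CD\big(|\mathbb E\,\Xi|+X_0^{-\sigma}W(\Xi)^{1/2}\big),$$
*where*
$$W(\Xi)=\frac1{X_1}\sum_{\substack{\eta\in\Gamma\\ \|\eta\|\le30X_1}}\frac{\mathbb E\,|\Xi(\gamma)\Xi(\eta\gamma)|}{\|\eta\|}.$$

*Proof.* Let $\rho$ be hyperbolic distance. Recall that $2\cosh\rho(i,gi)=\|g\|^2$ for $g\in\mathrm{SL}_2(\mathbb R)$, and that a ball of radius $r$ has area $2\pi(\cosh r-1)$. For $X\ge1$ let $k_X(z,z')$ be the indicator of $\rho(z,z')\le3+\log X$. Write $*$ for composition of kernels. We need two facts.

(i) *We have $(k_X*k_X)(i,gi)\ll X/\|g\|$, and this kernel vanishes if $\|g\|>30X$.*

The vanishing follows from the triangle inequality. If $m$ is the midpoint of $i$ and $gi$, then
$$\cosh\rho(z,i)+\cosh\rho(z,gi)=2\cosh\big(\tfrac12\rho(i,gi)\big)\cosh\rho(z,m).$$
So every $z$ in both balls has $\cosh\rho(z,m)\ll X/\|g\|$, which gives the bound.

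(ii) *On functions of mean zero, the operator with kernel $k_X$ has norm $\lesssim X^{1-\sigma}$.*

Indeed, in (ST) we may take $1/2\le\operatorname{Re}s\le1-\sigma$. The ball about $i$ lies in the region $X^{-1}\ll y\ll X$, $|\operatorname{Re}z|\ll\sqrt{Xy}$, where $y=\operatorname{Im}z$. Over this range, $\int\sqrt{Xy}\,y^{\operatorname{Re}s-2}\,dy\lesssim X^{\operatorname{Re}s}$.

Now put $h=C/D$, $z_0=i/h$ and
$$K(\gamma)=(k_{X_1}*k_{X_0}*k_{X_2})(i,\gamma z_0).$$
For $\gamma$ in the stated box,
$$2\cosh\rho(i,\gamma z_0)=(u^2+c^2)/h+(v^2+d^2)h\le4CD.$$
Cut the geodesic from $i$ to $\gamma z_0$ into pieces of lengths at most $2+\log X_1$, $\log X_0$ and $\log X_2$. Moving each cut point by at most 1 leaves all three kernels equal to 1. Hence $K(\gamma)\gg1$.

Define functions on $\Gamma_0(q)\backslash\mathbb H$ by
$$\Phi(z)=\sum_{\gamma\in\Gamma}\Xi(\gamma)k_{X_1}(i,\gamma z),\qquad \Psi(z)=\sum_{\gamma\in\Gamma_0(q)}k_{X_2}(\gamma z,z_0).$$
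Unfolding gives $\sum_\gamma K(\gamma)\Xi(\gamma)=\frac12\langle k_{X_0}\Phi,\Psi\rangle$.

The surface has area $\frac\pi3[\Gamma:\Gamma_0(q)]\lesssim q$. The mean value of $\Phi$ is $\ll X_1|\mathbb E\,\Xi|$, and the integral of $\Psi$ is $\ll X_2$. So (ii) gives
$$\sum_\gamma K(\gamma)\Xi(\gamma)\lesssim CD\,|\mathbb E\,\Xi|+X_0^{1-\sigma}\|\Phi\|_2\|\Psi\|_2.\tag{1}$$
By unfolding and (i),
$$\|\Phi\|_2^2=2\sum_{\gamma\in\Gamma/\Gamma_0(q)}\ \sum_{\eta\in\Gamma}\Xi(\gamma)\Xi(\eta\gamma)\,(k_{X_1}*k_{X_1})(i,\eta i)\lesssim qX_1^2\,W(\Xi).$$
Similarly,
$$\|\Psi\|_2^2\ll\sum_{\substack{\gamma\in\Gamma_0(q)\\ \|\gamma\|_h\le30X_2}}\frac{X_2}{\|\gamma\|_h},\qquad\text{where }\ \|\gamma\|_h^2=u^2+(hv)^2+(c/h)^2+d^2.$$

We count the $\gamma\in\Gamma_0(q)$ with $\|\gamma\|_h\le T$, for $1\le T\ll X_2$. Those with a zero entry number $O(T+Th/q)$. For the others, $vc=ud-1$ is a nonzero multiple of $q$ of size at most $T^2$. By the divisor bound there are $\lesssim T^2/q$ of these.

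Since $q,h\le X_2$, the total is $\lesssim TX_2/q$. Summing dyadically gives $\|\Psi\|_2^2\lesssim X_2^2/q$. Inserting both norms in (1) proves the lemma. ∎

## 3. The variance estimate

By a *progression* $P$ we mean the intersection of a specified residue class with a bounded interval. Its *difference* is the modulus of the class. Let $\delta_\ell(P)$ be the density of the multiples of $\ell$ within that class. Given a 1-bounded sequence $(\nu_\ell)_{\ell\le L}$, put
$$E(P)=\sum_{\ell\le L}\nu_\ell\Big(\#\{k\in P:\ell\mid k\}-\delta_\ell(P)\,|P|\Big).$$
Each bracket has absolute value at most 1, so $|E(P)|\le L$.

**Proposition 2.** *Let $g$ be a positive integer, and suppose that $\nu_\ell=0$ unless $(\ell,g)=1$. Suppose also that*
$$1\le D\le C\le DL^2,\qquad 1\le F\le J,\qquad F^2J\le L^2,\qquad X:=CDF^2J/L^4\ge1.$$
*Let $E^*(c,d,f)$ be the maximum of $|E(P)|$ over progressions of difference $gc$ contained in*
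$$\{k:\ |k|\le Jc,\ \ dk\equiv f\ (\mathrm{mod}\ c)\}.$$
*Then, uniformly in $g$,*
$$\sum_{\substack{c\le C,\ d\le D\\(c,d)=1}}\ \sum_{0<|f|\le F}E^*(c,d,f)^2\lesssim CDFJ^2\big(J^{-1}+X^{-\sigma}\big).$$

*Proof.* Throughout, $0<|f|,|f'|\le F$, and $\ell,\ell_1,\ell_2\le L$ are coprime to $g$.

**Step 1: passing to matrices.** Complete $(c,d)$ to a matrix $\gamma\in\Gamma$ with $0\le u<c$. Then $|v|\le D$. The elements of $P$ are the numbers $fu+tc$, where $t$ runs over a progression $B\subset[-2J,2J]$ of difference $g$. Since $(\ell,g)=1$,
$$E(P)=\sum_\ell\nu_\ell\,e_{\ell,f,B}(\gamma),\qquad e_{\ell,f,B}(\gamma)=\sum_{t\in B}\mathbf 1_{\ell\mid fu+tc}-\frac{|B|}{\ell}\sum_{t\bmod\ell}\mathbf 1_{\ell\mid fu+tc}.$$
This formula defines $e_{\ell,f,B}$ on all of $\Gamma$. It is right $\Gamma_0(\ell)$-invariant, additive in $B$, and bounded by 1.

We remove the maximum by the Rademacher–Menshov device. For each power of two $2^j\le 4J+1$, partition the integers $|t|\le2J$ into blocks according to $t\bmod g$ and $\lfloor t/2^j\rfloor$. Every $B$ is a disjoint union of $O(\log 2J)$ blocks from these $O(\log 2J)$ partitions.

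By Cauchy–Schwarz, we may therefore replace $E^*(c,d,f)^2$ by $\sum_B|\sum_\ell\nu_\ell e_{\ell,f,B}(\gamma)|^2$, where $B$ now runs over one fixed partition.

Apply Lemma 1 with
$$X_0=X,\qquad X_1=L^2/(F^2J),\qquad X_2=L^2.$$
That is, insert the majorant $K$, expand the square, and use the lemma with $q=\ell_1\ell_2$ and
$$\Xi_{\ell_1,\ell_2}=\sum_f\sum_Be_{\ell_1,f,B}\,e_{\ell_2,f,B}.$$
By Cauchy–Schwarz and $\sum 1/[\ell_1,\ell_2]\lesssim1$, it suffices to prove
$$\sum_{\ell_1,\ell_2}|\mathbb E\,\Xi_{\ell_1,\ell_2}|\lesssim FJ,\qquad\sum_{\ell_1,\ell_2}[\ell_1,\ell_2]\,W(\Xi_{\ell_1,\ell_2})\lesssim F^2J^4.\tag{2}$$

We record two simple bounds. Put $\omega(t)=J/(J+|t|)$ for $|t|\le2J+L$, and $\omega(t)=0$ otherwise. Then $\sum_t\omega(t)\,(f,t)\lesssim J$, where $(f,t)$ is the greatest common divisor. The average over $t\bmod\ell$ equals the average over $1\le t\le\ell\lceil J/\ell\rceil$, so
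$$\sum_B|e_{\ell,f,B}(\gamma)|\ll\sum_t\omega(t)\mathbf 1_{\ell\mid fu+tc}.\tag{3}$$

Next, the point $(u:c)$ is uniformly distributed on the projective line modulo a prime power $p^j$, independently for distinct primes. So the event $p^j\mid fu+tc$ has probability at most $(p^j,f,t)/p^j$. Keeping at each prime only the condition with the larger exponent, we get
$$\mathbb E\,\mathbf 1_{\ell_1\mid fu+t_1c}\,\mathbf 1_{\ell_2\mid fu+t_2c}\le\frac{(\ell_1,f,t_1)(\ell_2,f,t_2)}{[\ell_1,\ell_2]}.\tag{4}$$

**Step 2: the means.** Left multiplication by $\begin{pmatrix}1&j\ell_1\\0&1\end{pmatrix}$ replaces $u$ by $u+j\ell_1c$. It preserves both $\mathbb E$ and $e_{\ell_1,f,B}$. Averaging over $j\bmod\ell_2$ turns $e_{\ell_2,f,B}$ into
$$\frac h{\ell_2}\,e_{h,f,B},\qquad h=(\ell_2,f\ell_1c).$$
Since $(u,c)=1$, the congruence $\ell_2\mid fu+tc$ forces $(\ell_2,c)\mid f$. So this average vanishes unless $(\ell_2,c)\mid f$, and in that case $h\le(\ell_2,f^2\ell_1)$. Using (3), and (4) with one modulus equal to 1, we obtain
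$$|\mathbb E\,\Xi_{\ell_1,\ell_2}|\le\sum_f\frac{(\ell_2,f^2\ell_1)}{\ell_2}\,\mathbb E\sum_B|e_{\ell_1,f,B}|\lesssim J\sum_f\frac{(\ell_2,f^2\ell_1)}{\ell_2}\cdot\frac{(\ell_1,f)}{\ell_1}.$$
Summing over $\ell_2$ and then over $\ell_1$ gives the first bound in (2).

**Step 3: the correlations.** Fix $\eta\in\Gamma$, and consider row vectors $\mathbf w=(f,t)$ and $\mathbf w'=(f',t')$. Note that $fu+tc$ is the first entry of $\mathbf w\gamma$. If $\ell$ divides the first entries of both $\mathbf w\gamma$ and $\mathbf w'\eta\gamma$, then $\ell\mid\det(\mathbf w,\mathbf w'\eta)$. Hence (3) and (4) give
$$\sum_{\ell_1,\ell_2}[\ell_1,\ell_2]\,\mathbb E\,|\Xi_{\ell_1,\ell_2}(\gamma)\,\Xi_{\ell_1,\ell_2}(\eta\gamma)|\ll\sum_{f,f'}\Big(\sum_{t,t'}\omega(t)\omega(t')\sum_{\substack{\ell\le L\\ \ell\mid\det(\mathbf w,\mathbf w'\eta)}}(\ell,f,t)\Big)^2.$$

By the divisor bound, nonzero determinants contribute $\lesssim J^2$ to the bracket. Zero determinants contribute $\lesssim LZ$, where
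$$Z=Z(\eta,f,f')=\sum_{t,t':\ \mathbf w\parallel\mathbf w'\eta}\omega(t)\omega(t').$$
Since $f\ne0$, each $t'$ allows at most one $t$. So $Z\lesssim J$, and therefore
$$\sum_{\ell_1,\ell_2}[\ell_1,\ell_2]\,W(\Xi_{\ell_1,\ell_2})\lesssim\frac1{X_1}\sum_{\|\eta\|\le30X_1}\frac1{\|\eta\|}\Big(F^2J^4+L^2J\sum_{f,f'}Z\Big).\tag{5}$$

We claim that, for any nonzero row vector $\mathbf v$,
$$\#\{\eta\in\Gamma:\ \|\eta\|\le T,\ |\mathbf v\eta|\le R\}\ll TR/|\mathbf v|.\tag{6}$$
Both columns of such an $\eta$ lie in the convex set $\{\mathbf p:|\mathbf p|\le T,\ |\mathbf v\mathbf p|\le R\}$, whose area is at most $4TR/|\mathbf v|$. If any $\eta$ exists, this set contains three non-collinear lattice points. By Pick's theorem it then contains $O(TR/|\mathbf v|)$ lattice points. The longer column determines $\eta$ in $O(1)$ ways, which proves (6). In particular, there are $O(T^2)$ matrices with $\|\eta\|\le T$.

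If $\mathbf w\parallel\mathbf w'\eta$, then $\mathbf w'=j'\mathbf v$ and $\mathbf w=j\mathbf v\eta$, with $\mathbf v$ primitive and $j,j'$ nonzero integers. Also $\omega(t)\le J/|\mathbf w|$ and $\omega(t')\le J/|\mathbf w'|$. Sum over $j,j'$, and then apply (6) with dyadic $R$. All variables have size $O(J+L)$, so
$$\sum_{\|\eta\|\le T}\sum_{f,f'}Z\lesssim J^2\sum_{\mathbf v}\sum_{\|\eta\|\le T}\frac1{|\mathbf v|\,|\mathbf v\eta|}\lesssim J^2\sum_{\mathbf v}\frac T{|\mathbf v|^2}\lesssim J^2T.$$
Thus (5) is $\lesssim F^2J^4+L^2J^3/X_1=2F^2J^4$. This is the second bound in (2). ∎

## 4. Decomposition of the primes and the Type I sums

The case $a=0$ is trivial, so let $a\ne0$ and let $x$ be large. A triply well factorable sequence is also triply well factorable of every larger level. We may therefore assume that $\varepsilon\le\vartheta-\frac12$ and $Q=x^{\vartheta-\varepsilon}$. We restrict $\lambda$, and all its factors, to integers coprime to $a$. Put
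$$U=x^{\varepsilon/10},\qquad V=\frac{x}{QU^4},\qquad L=\frac{Q^2U^{11}}{x}.$$
Then $U^{11}\le L=x^{2\sigma/(1+5\sigma)}U^{-9}$. Since $\sigma\le1/3$,
$$F\,(xF^3/L^4)^{-\sigma}\le L^{(1+5\sigma)/2}x^{-\sigma}\le U^{-4}\qquad\text{for }1\le F\le L^{1/2}.\tag{7}$$
This inequality is what determines $\vartheta$. It also shows that $xF^3/L^4\ge1$.

Let
$$\Delta(n)=\sum_q\lambda_q\Big(\mathbf 1_{n\equiv a\ (q)}-\frac{\mathbf 1_{(n,q)=1}}{\phi(q)}\Big).$$
We have $\Delta(n)\lesssim1+Q\,\mathbf 1_{n=a}$, so higher prime powers are negligible. So are the primes dividing $q$. By partial summation, it suffices to show that
$$\sum_{n\le y}\Lambda(n)\Delta(n)\ll x\mathcal L^{-A}$$
for every $A$, uniformly for $y\le x$.

Put $\beta=\mu_{>U}*1$, where a subscript denotes restriction to a range. This sequence is supported on $n>U$, and $\beta(n)=-\sum_{j\mid n,\ j\le U}\mu(j)$ for $n>1$. From $\Lambda=\mu*\log$ and $\log=1*\Lambda$ we get
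$$\Lambda=\mu_{\le U}*\log\ +\ \beta_{>V}*\Lambda\ +\ \beta_{\le V}*\Lambda.\tag{8}$$
The first two terms contribute
$$\sum_{j\le U}\mu(j)\int_1^x\sum_{\substack{jt<n\le y\\ j\mid n}}\Delta(n)\,\frac{dt}t\ -\ \sum_{j\le U}\mu(j)\sum_{m\le x/V}\Lambda(m)\sum_{\substack{mV<n\le y\\ jm\mid n}}\Delta(n).$$
This is $\lesssim xU^{-1/2}$ by the following estimate.

**Proposition 3.** *Let $C_0=xU/V$. For any intervals $I_c\subset(0,x]$,*
$$\sum_{c\le C_0}\Big|\sum_{n\in I_c,\ c\mid n}\Delta(n)\Big|\lesssim xU^{-1/2}.$$

*Proof.* Put $D_0=x/(QU^6)$. Then $C_0D_0=x/U$, $C_0/D_0=L$ and $1\le Q/D_0\le L$. Factor $\lambda=\xi*\nu$, with $\xi_d$ supported on $d\le D_0$ and $\nu_\ell$ on $\ell\le Q/D_0$.

Only moduli $q=d\ell$ coprime to $c$ contribute. For these, Möbius inversion gives
$$\frac1{\phi(q)}\#\{n\in I_c:\ c\mid n,\ (n,q)=1\}=\frac{|I_c|}{cq}+O\Big(\frac{\tau(q)}{\phi(q)}\Big).$$
For $(c,d)=1$, consider the integers $k=(n-a)/d$ with $n\in I_c$ and $c\mid n$. They form a progression $P_{c,d}$ of difference $c$, on which $dk\equiv-a\pmod c$. It has $|I_c|/(cd)+O(1)$ terms, and $\delta_\ell(P_{c,d})=\mathbf 1_{(\ell,c)=1}/\ell$ when $(\ell,a)=1$. So the sum in the proposition is
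$$\lesssim C_0D_0+\sum_{\substack{c\le C_0,\ d\le D_0\\(c,d)=1}}|E(P_{c,d})|.$$

Restrict to $c\sim C$ and $d\sim D$, where $1\le C\le C_0$ and $1\le D\le D_0$. If $CD\le D_0^2$, the bound $|E|\le L$ gives $O(D_0^2L)=O(x/U)$.

Otherwise $D\le C\le DL^2$, and $J:=2x/(CD)$ satisfies $2U\le J\le2UL$. Also $|k|\le Jc$ on $P_{c,d}$. Apply Proposition 2 with $2C,2D$ in place of $C,D$, and with $g=1$ and $F=|a|$. Here $X\ge x/L^4$, so (7) gives $\sum|E|^2\lesssim CDJ^2/U$. By Cauchy–Schwarz, $\sum|E|\lesssim CDJU^{-1/2}=2xU^{-1/2}$. ∎

## 5. The Type II sums

It remains to treat the last term of (8). Let $U\le N\le V$, and let $\alpha$ be the restriction of $\beta$ to any subinterval of $[N,2N)$. Note that $\alpha$ is real and $|\alpha|\le\tau$. We must show that
$$\sum_{mn\le y}\Lambda(m)\alpha(n)\Delta(mn)\ll x\mathcal L^{-A}.\tag{9}$$

We first record the classical Barban–Davenport–Halberstam and Bombieri–Vinogradov estimates for $\alpha$. They have no main terms, because part (a) includes principal characters.

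**Lemma 4.** *For all $A>0$ and integers $r\ge1$, the following hold.*

*(a) If $\chi$ has modulus at most $\mathcal L^A$, then $\displaystyle\sum_{(n,r)=1}\alpha(n)\chi(n)\ll\tau(r)N\mathcal L^{-A}$.*

*(b)* $\displaystyle\sum_{k\le2N/\sqrt U}\ \sum_{\substack{b\bmod k\\(b,k)=1}}\Big|\sum_{\substack{n\equiv b\ (k)\\(n,r)=1}}\alpha(n)\Big|^2\ll\tau(r)^2N^2\mathcal L^{-A}.$

*(c)* $\displaystyle\sum_{\substack{k\le8\sqrt x/U\\(k,a)=1}}\tau_3(k)\Big|\sum_{\substack{mn\le y\\ mn\equiv a\ (k)}}\Lambda(m)\alpha(n)\Big|\ll x\mathcal L^{-A}.$

*Proof.* We have $\mu\mathbf 1_{(\cdot,r)=1}=\mu*\mathbf 1_{\cdot\mid r^\infty}$ and $\sum_{j\mid r^\infty}j^{-1/2}\ll\tau(r)$. Apply (SW) for $j\le\sqrt t$ and the trivial bound for $j>\sqrt t$. This shows that (SW) holds with the extra condition $(n,r)=1$, at the cost of a factor $\tau(r)$. Applying this to the Möbius variable in $\beta=\mu_{>U}*1$ proves (a).

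For (b) and (c), expand in characters. Write $k=jk^*$, where $k^*$ is the conductor, so that $\chi=\chi^*\mathbf 1_{(\cdot,j)=1}$ with $\chi^*$ primitive. The sum over $j$ has weight $\tau(j)^{O(1)}/\phi(j)$ and costs $\mathcal L^{O(1)}$.

Conductors $k^*\le\mathcal L^B$ are handled by (a), which in case (c) is applied for each fixed $m$. For $k^*\sim K$ with $K\ge\mathcal L^B$, (LS) gives the respective bounds
$$\mathcal L^{O(1)}N\Big(K+\frac NK\Big)\qquad\text{and}\qquad\mathcal L^{O(1)}K^{\varepsilon/20}\,x\Big(\frac1K+\frac1{\sqrt U}+\frac K{\sqrt x}\Big).$$
Here we used $\tau_3(k^*)\ll K^{\varepsilon/20}$ and $\min(N,x/N)\ge U$. In case (c) we have $K^{\varepsilon/20}\le U^{1/4}$. Both bounds therefore suffice when $B$ is large. ∎

### Step 1: Cauchy–Schwarz

By Lemma 4(a), the terms $\mathbf 1_{(mn,q)=1}/\phi(q)$ make an acceptable contribution to (9).

For the other terms, factor $\lambda=\xi*\xi'*\nu$ with levels $N/U$, $V/N$ and $QU/V=L/U^6$. Restrict the three factors to dyadic ranges $q\sim R$, $s\sim S$ and $\ell\sim T$, where $R,S,T\ge1$ are at most the respective levels. By Lemma 4(c), we may assume $RST\ge\sqrt x/U$. Put
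$$C=8NST,\qquad D=4NS,\qquad F=\frac NR,\qquad J=\frac{Fx}{CD}.$$
Then
$$F\ge U,\qquad \frac FJ=\frac{CD}x\le\frac{32}{U^3},\qquad FJ=\frac{xT}{32(RST)^2}\le\frac L{U^4}.\tag{10}$$

Let $\kappa=\xi'*\nu$. This is supported on $[ST,4ST)$, and $|\kappa|\le\tau$. By Cauchy–Schwarz in $q$ and $m$, the square of the remaining sum is $\ll(x/F)\mathcal L^2\,\mathcal D$, where
$$\mathcal D=\sum_{\substack{q\sim R\\(q,a)=1}}\ \sum_{m\le x/N}\Big|\sum_{n\le y/m}\alpha(n)\sum_r\kappa_r\mathbf 1_{mn\equiv a\ (qr)}\Big|^2.$$
So it suffices to prove that $\mathcal D\ll xF\mathcal L^{-A}$ for every $A$.

Expanding the square produces the system
$$mn\equiv a\pmod{qr},\qquad mn'\equiv a\pmod{qr'}.\tag{11}$$
It is soluble in $m$ exactly when $(n,qr)=(n',qr')=1$ and $n\equiv n'\pmod{q(r,r')}$. Its solutions then have density $1/(q[r,r'])$.

Let $\mathcal M$ be obtained from $\mathcal D$ by replacing the indicator of (11) with the density of its solutions. We bound $\mathcal M$ and $\mathcal D-\mathcal M$ separately.

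### Step 2: the expected value

Write $e=(r,r')$. Let $\mathcal A_r(b)$ be the sum of $\alpha(n)$ over $n\le y/m$ with $(n,r)=1$ and $n\equiv b\pmod{qe}$. Then
$$|\mathcal M|\le\frac1R\sum_{m\le x/N}\ \sum_{r,r'}\frac{|\kappa_r\kappa_{r'}|}{[r,r']}\sum_{q\sim R}\ \sum_{\substack{b\bmod qe\\(b,qe)=1}}|\mathcal A_r(b)\mathcal A_{r'}(b)|.$$
If $e\le\sqrt U$, Cauchy–Schwarz and Lemma 4(b) bound the sum over $q,b$ by $O(\tau(r)\tau(r')N^2\mathcal L^{-A})$. If $e>\sqrt U$, that sum is trivially $\lesssim RN+N^2/e\ll N^2/\sqrt U$, which is smaller.

The sum over $r,r'$ costs $\mathcal L^{O(1)}$. Hence $\mathcal M\ll xF\mathcal L^{-A}$ for every $A$.

### Step 3: writing the error in terms of $E(P)$

The terms with $n=n'$ contribute $\lesssim x\le xF/U$ to both $\mathcal D$ and $\mathcal M$. For $\mathcal D$, this is the divisor bound applied to $mn-a>0$.

For the other terms write $r=s\ell$, and fix a *tuple* $(q,n,n',s,r')$ with $n\ne n'$. Now put
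$$g=(n,n'),\qquad e=(s,r').$$
We keep only tuples with $(n,qs)=(n',qr')=1$ and $qe\mid n-n'$, since otherwise (11) is insoluble for every $\ell$. As $q\mid n-n'$, there are $\lesssim CD$ tuples.

The solutions $m$ of (11) with $r=s$ form one class modulo $q[s,r']$. Put
$$k=\frac{mn-a}{qs},\qquad k'=\frac{mn'-a}{qr'},\qquad\text{so that}\qquad n's\,k-nr'\,k'=\frac{a(n-n')}q.\tag{12}$$
Let $M=\lfloor y/\max(n,n')\rfloor$. As $m$ runs over the solutions in $[1,M]$, the integer $k$ runs over a progression $P\subset(0,2x/(RS)]$. It has difference $nr'/e$ and size
$$|P|=\frac{M}{q[s,r']}+O(1)\ll eJ.$$

The system (11) with $r=s\ell$ adds only the condition $\ell\mid k$. Its solutions therefore have density $\delta_\ell(P)/(q[s,r'])$. Also $\sum_\ell\delta_\ell(P)\le\sum_\ell(\ell,nr')/\ell\lesssim1$. So each tuple contributes $\lesssim|E(P)|+1$ to $\mathcal D-\mathcal M$.

Since $CD\le x$ and $xF=CDJ$, it remains to show that
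$$\sum_{\text{tuples}}|E(P)|\lesssim CDJ\,U^{-1/2}.\tag{13}$$

### Step 4: proof of (13)

*Tuples with $ge>U$.* Fix $g$ and $e$, which are necessarily coprime. We have $g\mid n$, $ge\mid n-n'\ne0$, $e\mid s$ and $e\mid r'$. So there are $\lesssim CD/(g^2e^3)$ tuples with these values. The divisor bound gives $E(P)\lesssim|P|\ll eJ$. The total contribution is
$$\lesssim CDJ\sum_{ge>U}(ge)^{-2}\lesssim CDJ/U.$$

*Tuples with $ge\le U$.* Again fix $g$ and $e$. Since $(n,s)=(n',r')=1$, we have $(nr',n's)=ge$. Put
$$c=\frac{nr'}{ge},\qquad d=\frac{n's}{ge},\qquad f=\frac{a(n-n')}{qge}.$$
By (12), $f$ is an integer and $dk\equiv f\pmod c$ on $P$. Moreover $P$ has difference $gc$, and
$$(c,d)=1,\qquad c\le C,\qquad d\le D,\qquad 0<|f|\le|a|F,\qquad P\subset(0,\,64UJc].$$
By the divisor bound, each triple $(c,d,f)$ arises from $\lesssim1$ tuples.

A prime dividing both $g$ and $k$ must divide $a$, because $qsk=mn-a$. Since $\nu$ is supported on integers coprime to $a$, the terms with $(\ell,g)>1$ contribute nothing to $E(P)$. We delete them.

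Now apply Proposition 2 with $|a|F$ and $64UJ$ in place of $F$ and $J$. By (10), we have $F^2\le FJ\le L/U^4$ and $F^2J\le L^2/U^8$. Also $C/D=2T\le L$ and $X\ge xF^3/L^4$. So the hypotheses hold. By (10) and (7), the sum of $|E(P)|^2$ over the tuples with given $g,e$ is
$$\lesssim CDJ^2\Big(\frac{UF}J+U^2FX^{-\sigma}\Big)\ll\frac{CDJ^2}{U^2}.$$

There are $\lesssim U$ pairs $g,e$ with $ge\le U$, and $\lesssim CD$ tuples in all. By Cauchy–Schwarz, these tuples contribute
$$\lesssim\big(CD\cdot CDJ^2/U\big)^{1/2}=CDJ\,U^{-1/2}.$$
This proves (13), hence (9), and completes the proof of the Theorem. ∎
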